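# Nonlinear ac conductivity of the infinite disordered hopping chain: all harmonics and their exact low-frequency behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear ac response of hopping in an energy landscape has been solved for a chain with two sites per period. We treat the infinite chain with random site energies and barriers, including Gaussian distributions and finite-range correlations. We derive a closed formula for the third harmonic whose error is cubic in the disorder, uniformly over all frequencies. At low frequency the formula is asymptotically exact for any strength of disorder. Generically there is no dc plateau: the $m$-th odd harmonic diverges as $\omega^{1-m/2}$, with an explicit amplitude that depends on only two disorder parameters. For random barriers the third harmonic tends to $-\infty$, although the dc current is exactly a hyperbolic sine. We also obtain the response to slow fields of arbitrary wave form, which sums all these divergences and connects them to the non-analytic dc current. All error estimates are proved.

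## I. Introduction

Higher harmonics of the ionic current carry information on the energy landscape that the linear conductivity does not, and they can be separated from Joule heating [1–3]. Suppose the field tilts each barrier by $\varepsilon(t)=\varepsilon_0\cos\omega t$, in units of $k_BT$. In lowest order the $m$-th harmonic of the current is $\varepsilon_0^m\,\mathrm{Re}(\hat\sigma_m e^{im\omega t})$. We write $\sigma_m=\mathrm{Re}\,\hat\sigma_m$. The usual measure of nonlinearity is

$$A(\omega)=24\,\sigma_3(\omega)/\sigma_1(\omega).$$

It equals one on a regular lattice, and its dc value is the squared apparent jump distance in lattice units.

Mattner, Roling and Heuer [1] calculated $\sigma_1(\omega)$ and $\sigma_3(\omega)$ for a chain of period two. They found a dc plateau with $1\le A(0)\le7$ and a minimum of $\sigma_3$ at intermediate frequency. They named distributions of the energies as the next step. Their model still serves as the solvable reference case [4].

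For random landscapes, mainly two limits are understood. In a static field the current on a ring of $N$ sites is known exactly [5]. For point-symmetric rings, site disorder gives $A(0)\propto N$, while pure barrier disorder gives $A(0)=1$ [2]. The dc current of the infinite chain can be non-analytic at zero field [3,6,7], and higher dimensions were studied in [8]. In linear response, the conductivity has a $\sqrt\omega$ cusp [9]. Zwanzig [10] and Denteneer and Ernst [11] obtained its low-frequency series by expanding in the fluctuations of the inverse rates, an idea that we use below.

Between these limits there are results for the ac conductivity in a static bias at weak disorder [12], and for a step force at first order in the density of obstacles [13]. To our knowledge, the higher harmonics of random chains have so far been obtained only numerically [3,6].

Here we determine them analytically. For example, at any strength of disorder,

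$$\sigma_3(\omega)=-\frac{\tfrac32(2\sqrt2-1-\sqrt3)\,V+(\sqrt2-1)\,C}{\sqrt{2\omega}}+O(1),\qquad\omega\to0. \tag{1}$$

The parameter $V$ measures the fluctuations of the barriers, and $C$ their correlation with the site energies. Two questions guide the discussion. (1) Do the plateau and the minimum of the two-site model survive in a random chain? (2) How is the ac response related to the dc current?

Section II defines the model. Section III contains the solution and its error estimates. Section IV answers the two questions, and Sect. V concludes.

## II. Model

Site $x\in\mathbb Z$ has energy $E_x$, and the saddle between $x$ and $x+1$ has energy $E_x^\ddagger$, both in units of $k_BT$. We introduce Boltzmann weights $p_x\propto e^{-E_x}$ and resistances $r_x\propto e^{E^\ddagger_x}$. The hopping rates are

$$\Gamma_{x\to x+1}=\frac{e^{\varepsilon(t)}}{p_xr_x},\qquad \Gamma_{x+1\to x}=\frac{e^{-\varepsilon(t)}}{p_{x+1}r_x}.$$

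We normalize the disorder averages to $\langle p\rangle=\langle r\rangle=1$, which fixes the unit of time. The sequence $(p_x,r_x)$ is stationary, and we make two assumptions.

1. Parts of the sequence separated by more than a fixed distance $R$ are independent.
2. All moments of $p^{\pm1}$ and $r^{\pm1}$ are finite.

With $\eta=p-1$ and $\rho=r-1$ we define

$$V_x=\langle\rho_x\rho_0\rangle,\qquad C_x=\langle\eta_x\rho_0\rangle,\qquad V=\sum_xV_x\ge0,\qquad C=\sum_xC_x .$$

All these sums are finite.

Write the population of site $x$ as $p_xf_x$, with mean one, and let $J_x$ be the current from $x$ to $x+1$. We abbreviate

$$(\nabla g)_x=g_x-g_{x-1},\qquad (Dg)_x=e^{\varepsilon}g_x-e^{-\varepsilon}g_{x+1},\qquad \varphi=2\sinh\varepsilon .$$

The rate equations are

$$rJ=Df,\qquad p\dot f=-\nabla J. \tag{2}$$

We seek *admissible* solutions. These are functions of the landscape as seen from $x$ whose moments are all finite, locally uniformly in time. The measured current is $j=\langle J_0\rangle$. By the ergodic theorem it equals the spatial average in a single infinite sample.

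Two kinds of drive are treated together. Each has an inverse length scale $\mu\le1$.

**(H) Harmonics.** Let $s=i\omega$, $\mu=\min(1,\sqrt\omega)$ and $\varepsilon=\mu\zeta$ with $\zeta=e^{st}$. Equation (2) is solved in powers of $\zeta$ up to a fixed order $m$, starting from $f=1$. We write $g^{[l]}$ for the coefficient of $\varepsilon^l$ in $g$. For a cosine field, the term $\varepsilon_0^me^{im\omega t}$ arises only by choosing $\frac12\varepsilon_0e^{i\omega t}$ in every factor. Hence

$$\hat\sigma_m=2^{1-m}j^{[m]}.$$

For period two this is the definition used in [1].

**(P) Arbitrary wave form.** Let $F(t)=2\varepsilon(t)=\mu\,\Phi(\mu^2t)$, where $\Phi$ is smooth and vanishes for negative arguments. The system starts in equilibrium, $f=1$. We consider times $t\le T/\mu^2$ with $T$ fixed but arbitrary. No expansion in powers of $\Phi$ is made.

Let $\|g\|_\nu=\langle|g_0|^\nu\rangle^{1/\nu}$. The strength of the disorder is $\delta=\|\eta\|_\nu+\|\rho\|_\nu$, where $\nu$ is fixed and large enough for the orders considered. It need not be small.

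The constants $K,c>0$ and those in $O(\cdot)$ may depend on $R$, on these orders, on $\Phi$ and $T$, and on upper bounds for finitely many moments of $p^{\pm1},r^{\pm1}$. They never depend on $\omega$ or $\mu$.

## III. Analytical solution

### A. Non-equilibrium population

We first need the response of the regular chain in the same field. In case (H), a *signal* is a polynomial in $\zeta$ without constant term, truncated after $\zeta^m$. Its norm is the largest modulus of a coefficient. In case (P), a signal is a smooth function that vanishes for $t\le0$. Its norms are the suprema, over $t\le T/\mu^2$, of its derivatives with respect to $\theta=\mu^2t$.

A family of linear operators $\mathcal K_x$ on signals has *order* $\mu^a$ if each norm of $\mathcal K_xg$ is at most $K\mu^ae^{-c\mu|x|}$ times a finite sum of norms of $g$.

For a signal $g$, let $w_x=S_xg$ be the spatially decaying solution of

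$$\dot w_x=-(\nabla Dw)_x+g\,\delta_{x,0}. \tag{3}$$

**Lemma 1.** *The families $S$, $\nabla S$, $DS$, $\partial_tS$ and $\partial_t\nabla S$ have orders $\mu^{-1}$, $1$, $1$, $\mu$ and $\mu^2$, respectively.*

*Proof.* We have

$$(Dw)_x=\varphi w_x-e^{-\varepsilon}(\nabla w)_{x+1}$$

with $\varphi=O(\mu)$. Given the bound on $S$, the bounds on $\nabla S$ and $DS$ are therefore equivalent.

*Case (H).* At zero field and frequency $l\omega$, the Green function of (3) is $\mathcal R_{l,x}=z_l^{|x|}/q_l$, where

$$q_l=\sqrt{ls}\,\sqrt{ls+4},\qquad z_l=1+\tfrac12(ls-q_l). \tag{4}$$

The roots are principal values. For all $\omega>0$ and $1\le l\le m$,

$$|q_l|\ge c\omega/\mu,\qquad |z_l|\le e^{-2c\mu},\qquad |1-z_l|\le K\mu .$$

Thus $\mathcal R_l$ and $\nabla\mathcal R_l$ are bounded by $e^{-2c\mu|x|}$ times $K\mu/\omega$ and $K\mu^2/\omega$, respectively.

The field enters through $D-D|_{\varepsilon=0}$, which is $O(\mu)$ and raises the power of $\zeta$. The coefficient of $\zeta^l$ in $w$ therefore consists of a multiple of $\mathcal R_l$ and of lower coefficients convolved with $O(\mu)\nabla\mathcal R_l$. The absolute sum of the latter kernel, weighted by $e^{c\mu|x|}$, is at most $K\mu^2/\omega\le K$. Induction in $l$ gives

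$$|w_x|\le K\frac{\mu}{\omega}e^{-c\mu|x|},\qquad |\nabla w_x|\le K\frac{\mu^2}{\omega}e^{-c\mu|x|}$$

for signals of norm one. Since $\omega\ge\mu^2$ and $\partial_t$ costs a factor $K\omega$, all five bounds follow.

*Case (P).* Here $S_xg(t)=\int_0^{T/\mu^2}U_x\,g(t-\tau)\,d\tau$, with

$$U_x=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikx+B_+(e^{-ik}-1)+B_-(e^{ik}-1)},\qquad B_\pm=\int_{t-\tau}^te^{\pm\varepsilon}dt'. \tag{5}$$

Shift $k$ by $i\mu\,\mathrm{sgn}\,x$. We have $B_\pm\ge c\tau$, $B_+-B_-=O(\mu\tau)$ and $\mu^2\tau\le T$. The integrand is therefore bounded by $Ke^{-\mu|x|-c\tau k^2}$.

Every $\theta$-derivative of the exponent at fixed $\tau$ is at most $K\mu\tau(|k|+\mu)\le K(1+\sqrt\tau|k|)$. Hence $U_x$ and all its $\theta$-derivatives are $O(\tau^{-1/2}e^{-\mu|x|})$. Integration over $\tau$ gives order $\mu^{-1}$ for $S$. Since $\partial_t=\mu^2\partial_\theta$, the order of $\partial_tS$ is $\mu$.

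Summing (3) gives $(Dw)_x=\sum_{y>x}\dot w_y$ for $x\ge0$, and $(Dw)_x=-\sum_{y\le x}\dot w_y$ for $x<0$. So $DS$ and $\nabla S$ have order $1$, and $\partial_t\nabla S$ has order $\mu^2$. ∎

We now expand (2) in $\eta$ and $\rho$. Starting from $f^{(0)}=1$ and $J^{(0)}=\varphi$, we require

$$J^{(n)}=Df^{(n)}-\rho J^{(n-1)},\qquad \dot f^{(n)}=-\nabla J^{(n)}-\eta\dot f^{(n-1)}. \tag{6}$$

With $*$ denoting spatial convolution, the solution is

$$f^{(n)}=\nabla S*(\rho J^{(n-1)})-S*(\eta\dot f^{(n-1)}).$$

Equation (3) states that $D\nabla S-\delta_{x,0}=-\partial_tS$. The vector $Y^{(n)}=(J^{(n)}/\mu,\ \dot f^{(n)}/\mu^2)$ therefore obeys

$$Y^{(n)}=\begin{pmatrix}-\partial_tS&-\mu DS\\ \mu^{-1}\partial_t\nabla S&-\partial_tS\end{pmatrix}*\left[\begin{pmatrix}\rho&0\\0&\eta\end{pmatrix}Y^{(n-1)}\right]. \tag{7}$$

By Lemma 1, all four entries of the first matrix have order $\mu$. This makes the series useful for strong disorder.

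**Lemma 2.** *For $n\ge1$ and even $\nu'$, at each time or for each coefficient of $\zeta$,*

$$|\langle Y^{(n)}\rangle|\le K\delta^n\mu^{\lceil n/2\rceil},\qquad \|Y^{(n)}\|_{\nu'}\le K\delta^n\mu^{n/2}.$$

*Proof.* Iterate (7). Each component of $Y_0^{(n)}$ is a finite sum of expressions

$$\sum_{x_1,\dots,x_n}\kappa(x_1,\dots,x_n)\,\xi_{x_1}\cdots\xi_{x_n}.$$

Each $\xi$ is $\rho$ or $\eta$. The kernel $\kappa$ is deterministic and satisfies $|\kappa|\le K\mu^n\prod_ie^{-c\mu|x_i|}$, with a smaller $c$.

Group the points into clusters by joining any two at distance at most $R$. If some cluster is a single point, the average of the product vanishes. Otherwise there are at most $\lfloor n/2\rfloor$ clusters, and Hölder's inequality bounds the average by $\delta^n$. The sum over the positions in each cluster costs $K/\mu$. This proves the first bound.

The same count for the $n\nu'$ factors in $|Y_0^{(n)}|^{\nu'}$ proves the second. ∎

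### B. Error of the truncated series

The series need not converge. We show instead that its partial sums approximate the true current.

**Lemma 3.** *Equation (2) has a unique admissible solution. Suppose admissible fields $f',J'$, also starting from equilibrium, satisfy (2) up to additive residuals. If the norms $\|\cdot\|_{\nu'}$ of the residuals are at most $\mathcal E$, with $\nu'$ sufficiently large, then*

$$|\langle J'\rangle-j|\le K\mu^{-a}\mathcal E .$$

*Here $a=2m$ in case (H), and $a=4$ in case (P).*

*Proof. Case (H).* Let $Hg=p^{-1}\nabla(r^{-1}D|_{\varepsilon=0}\,g)$. This operator belongs to the Dirichlet form $\langle r_0^{-1}|g_1-g_0|^2\rangle$. Thus $e^{-tH}$ is a Markov semigroup that is symmetric for the weighted average $\langle p\,\cdot\,\rangle$.

By Stein's theorem [14], a symmetric Markov semigroup is bounded and analytic in a sector on every $L^\nu$ with $1<\nu<\infty$. The bounds depend only on $\nu$. In particular $(ls+H)^{-1}$ has norm at most $K/\omega$ there. Removing the weight by the Cauchy–Schwarz inequality gives

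$$\|(ls+H)^{-1}g\|_\nu\le K\mu^{-2}\|g\|_{4\nu}.$$

Eliminate $J$ from (2). The coefficient of $\zeta^l$ in $f$ is then $(ls+H)^{-1}$ applied to lower coefficients at neighboring sites, multiplied by factors with finite moments. The same holds for $f'-f$, with the residuals as additional sources. Induction over $l\le m$ and Hölder's inequality give existence and the stated bound.

For uniqueness, multiply $(ls+H)g=0$ by $p\bar g$ and average. The imaginary part gives $\langle p|g|^2\rangle=0$.

*Case (P).* The escape rate from $y$ is at most $\Lambda_y=Kp_y^{-1}(r_y^{-1}+r_{y-1}^{-1})$. To travel from $x$ to $0$, a particle must leave each of $|x|$ distinct sites. Conditionally on the past, its first sojourn at $y$ dominates an exponential time of rate $\Lambda_y$. Markov's inequality then bounds the probability of reaching $0$ from $x$ within a time $t$ by

$$\min\Big(1,\ e^{t}\prod_y\frac{\Lambda_y}{1+\Lambda_y}\Big).$$

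Keeping every $(R+2)$-th factor leaves independent factors, each with mean at most $1-c$. The $\nu$-norm of this bound is therefore at most $\min(1,Ke^{t-c|x|})$. This excludes escape to infinity in finite time. It also shows that the transition probabilities satisfy

$$\sum_x\|\mathcal P(x,t';0,t)\|_\nu\le K(1+t-t').$$

Hence $\sum_xp_x\mathcal P(x,0;y,t)$ is an admissible population at site $y$.

For any admissible solution $u$ of the master equation, $\partial_t|u|$ is bounded above by the master operator applied to $|u|$. The average of the latter vanishes. So $\langle|u|\rangle$ cannot increase, which proves uniqueness.

Finally, $p(f'-f)$ solves the master equation with a source of 4-norm at most $K\mathcal E$. Duhamel's formula gives

$$\|p(f'-f)\|_2\le K(1+t)^2\mathcal E\le K\mu^{-4}\mathcal E.$$

The first of Eqs. (2) converts this into the bound on the current. ∎

The partial sums of (6) up to order $M'$ satisfy (2) with residuals $\rho J^{(M')}$ and $\eta\dot f^{(M')}$. By Lemma 2 these are $O(\delta^{M'+1}\mu^{M'/2})$.

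The exponent $a$ in Lemma 3 does not depend on $M'$. For given $M$, take $M'>M+2a+4$, and bound the terms $M<n\le M'$ by the first estimate of Lemma 2. Since $\delta\le K$, we obtain

$$j=\sum_{n=0}^M\langle J^{(n)}\rangle+O\big(\delta^{M+1}\mu^{1+\lceil(M+1)/2\rceil}\big). \tag{8}$$

In case (H), this holds for each coefficient of $\zeta$. The expansion in the disorder is thus also an asymptotic expansion in $\mu$, to every order and at any strength of disorder.

### C. Calculation of the conductivity

From now on let $w=S\varphi$. Then

$$J^{(1)}=-\dot w*\rho,\qquad f^{(1)}=\nabla w*\rho,$$

so $\langle J^{(1)}\rangle=0$. Averaging (6) for $n=2$ gives

$$\langle J^{(2)}\rangle=\varphi\langle f^{(2)}\rangle-\langle\rho J^{(1)}\rangle,\qquad \langle f^{(2)}\rangle=-\langle\eta f^{(1)}\rangle.$$

Equation (8) with $M=2$ becomes

$$j=\varphi+\sum_x\big(V_x\dot w_x-\varphi\,C_x\nabla w_x\big)+O(\delta^3\mu^3). \tag{9}$$

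With $\lambda=2-2\cos k$, the Fourier transform $\hat w=\sum_xw_xe^{-ikx}$ satisfies

$$(\partial_t+\lambda\cosh\varepsilon+2i\sin k\,\sinh\varepsilon)\,\hat w=2\sinh\varepsilon. \tag{10}$$

Using $4\sin^2k=\lambda(4-\lambda)$, the first three coefficients are

$$\hat w^{[1]}=\frac2{s+\lambda},\qquad \hat w^{[2]}=\frac{-4i\sin k}{(s+\lambda)(2s+\lambda)},$$

$$\hat w^{[3]}=\frac1{3s+\lambda}\left[\frac13-\frac{\lambda}{s+\lambda}-\frac{2\lambda(4-\lambda)}{(s+\lambda)(2s+\lambda)}\right]. \tag{11}$$

We decompose these into partial fractions in $\lambda$. The inverse transform of $(ls+\lambda)^{-1}$ is $z_l^{|x|}/q_l$, and $z_l^{-1}-z_l=q_l$. This gives

$$w^{[2]}_x=\frac2s\,\mathrm{sgn}(x)\big(z_1^{|x|}-z_2^{|x|}\big),$$

$$w^{[3]}_x=\frac{q_1z_1^{|x|}-2q_2z_2^{|x|}+q_3z_3^{|x|}}{s^2}+\frac{z_1^{|x|}}{2q_1}-\frac{7z_3^{|x|}}{6q_3}. \tag{12}$$

Dividing the coefficient of $\zeta^3$ in (9) by $4\mu^3$ proves our first result.

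**Theorem 1.** *With $q_l,z_l$ from (4) and $w^{[2]},w^{[3]}$ from (12),*

$$\hat\sigma_3(\omega)=\frac1{12}+\frac{3s}4\sum_xV_xw^{[3]}_x-\frac12\sum_xC_x\big(w^{[2]}_x-w^{[2]}_{x-1}\big)+O(\delta^3), \tag{13}$$

*uniformly for $0<\omega<\infty$.*

In the same way, (9) and (10) give every $\hat\sigma_m$ with error $O(\delta^3\mu^{3-m})$. For $m=1$ they reproduce the known cusp $\hat\sigma_1=2+V\sqrt s+O(\omega)$ [9–11].

Now let $m\ge3$ be odd, $\omega\le1$, and $h=\sqrt\omega+|k|$. Then $|ls+\lambda|\ge ch^2$. Induction in (10) gives

$$\hat w^{[l]}=\frac{2(-2ik)^{l-1}}{\prod_{l'=1}^l(l's+k^2)}+O(h^{1-l}),$$

where the first term is $O(h^{-1-l})$. Indeed, replacing $\sin k$ by $k$ or $\lambda$ by $k^2$ causes a relative error $O(h^2)$. Each nonlinear term of $\sinh\varepsilon$ or $\cosh\varepsilon$ also costs at least a factor $h^2$.

The coefficient $\hat w^{[l]}$ has parity $(-1)^{l-1}$ in $k$. The covariances therefore enter the $m$-th coefficient of (9) only through

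$$\sum_xV_x\cos kx=V+O(k^2),\qquad i\sum_xC_x[\sin kx-\sin k(x-1)]=ikC+O(k^3).$$

The errors in the integrand, including those from the nonlinear terms of $\varphi$, are $O(h^{3-m})$. Extending the integral to the real line costs $O(1)$. Thus

$$\hat\sigma_m=2(-1)^{\frac{m-1}2}\int_{-\infty}^\infty\frac{dk}{2\pi}\,k^{m-1}\left[\frac{msV}{\prod_{l=1}^{m}(ls+k^2)}+\frac{C}{\prod_{l=1}^{m-1}(ls+k^2)}\right]+O\big(\omega^{\frac{3-m}2}\big).$$

Partial fractions in $k^2$, together with $\int\frac{dk}{2\pi}(ls+k^2)^{-1}=(4ls)^{-1/2}$, evaluate the integral.

**Theorem 2.** *For any strength of disorder and every odd $m\ge3$, as $\omega\to0$,*

$$\hat\sigma_m(\omega)=(a_mV+b_mC)\,(i\omega)^{1-m/2}+O\big(\omega^{(3-m)/2}\big), \tag{14}$$

*where*

$$a_m=m\sum_{l=1}^m\frac{(-1)^{l-1}l^{m/2-1}}{(l-1)!\,(m-l)!},\qquad b_m=\sum_{l=1}^{m-1}\frac{(-1)^{l-1}l^{m/2-1}}{(l-1)!\,(m-1-l)!}.$$

The integral representation, taken at real $s>0$, shows that $a_m$ and $b_m$ are nonzero and have the sign $(-1)^{(m-1)/2}$. In particular

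$$a_3=-\tfrac32(2\sqrt2-1-\sqrt3)\approx-0.1446,\qquad b_3=1-\sqrt2\approx-0.4142,$$

which gives (1).

### D. Fields of arbitrary wave form

By (14), successive harmonics differ by a factor of order $\varepsilon_0^2/\omega$. When this ratio is of order one, all powers of the field contribute equally. Case (P) covers this regime.

By Lemma 1, $w$, $\nabla w$, $\dot w$ and $\nabla\dot w$ are $O(1)$, $O(\mu)$, $O(\mu^2)$ and $O(\mu^3)$, respectively. Also $\varphi=F+O(\mu^3)$. Equation (3) then implies

$$\nabla w_{x+1}-\nabla w_x=-F\delta_{x,0}+O(\mu^2).$$

For bounded $x$ it follows that

$$\nabla w_x=\tfrac12(w_1-w_{-1})-\tfrac12F\,\mathrm{sgn}(x-\tfrac12)+O(\mu^2).$$

With $C'=\sum_xC_x\,\mathrm{sgn}(x-\frac12)$, Eq. (9) reduces to

$$j=F+\tfrac12C'F^2+V\dot w_0-\tfrac12CF\,(w_1-w_{-1})+O(\mu^3). \tag{15}$$

The propagator (5) is $U_x=e^{-B_+-B_-}(B_+/B_-)^{x/2}I_x(u)$, where $u=2\sqrt{B_+B_-}$ and $I_x$ is a modified Bessel function. Define

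$$X=\int_{t-\tau}^tF(t')\,dt',\qquad G=\frac{e^{-X^2/4\tau}}{\sqrt{4\pi\tau}}.$$

For $\tau\le T/\mu^2$ we have

$$u=2\tau[1+O(\mu^2)],\qquad B_+-B_-=X+O(\mu^3\tau),\qquad B_++B_--u=\frac{X^2}{4\tau}+O(\mu^2).$$

These estimates also hold after one $\theta$-derivative at fixed $\tau$.

For $x=0,1$, the function $\sqrt{2\pi u}\,e^{-u}I_x(u)-1$ and its derivative with respect to $\ln u$ are $O(1/(1+u))$. Since $\mu^2\le K/(1+\tau)$, we get

$$U_0=G+O\Big(\frac{\tau^{-1/2}}{1+\tau}\Big),\qquad \frac{U_1-U_{-1}}2=\frac{X}{2\tau}G+O\Big(\frac{\mu\,\tau^{-1/2}}{1+\tau}\Big).$$

The first estimate may again be differentiated in $\theta$. Both errors are integrable in $\tau$, so

$$\dot w_0=\partial_t\int_0^\infty F(t-\tau)\,G\,d\tau+O(\mu^3),\qquad \frac{w_1-w_{-1}}2=\int_0^\infty F(t-\tau)\frac{XG}{2\tau}\,d\tau+O(\mu^2).$$

Finally, $[F(t-\tau)-X/2\tau]\,G$ is the $\tau$-derivative of $\frac12\mathrm{erf}(X/2\sqrt\tau)$, which vanishes at both ends of the range. In the first integral we may therefore replace $F(t-\tau)$ by $X/2\tau$. Using $\partial_tX=F(t)-F(t-\tau)$ and inserting into (15) gives the third result.

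**Theorem 3.** *Let $F(t)=\mu\Phi(\mu^2t)$ as in (P). For any strength of disorder, uniformly for $0\le t\le T/\mu^2$,*

$$\begin{aligned}j(t)={}&F(t)+\tfrac12C'F(t)^2+V\int_0^\infty\frac{G}{2\tau}\,[F(t)-F(t-\tau)]\Big(1-\frac{X^2}{2\tau}\Big)d\tau\\&-C\,F(t)\int_0^\infty\frac{G}{2\tau}\,F(t-\tau)\,X\,d\tau+O(\mu^3).\end{aligned} \tag{16}$$

The three corrections to Ohm's law are of order $\mu^2$. The term with $C'$ describes rectification. It vanishes for statistically mirror-symmetric landscapes, and it drops out on averaging over the two field directions as in [1].

## IV. Discussion

**Absence of a plateau.** Equations (1) and (14) give

$$A(\omega)=-\frac{\alpha_VV+\alpha_CC}{\sqrt\omega}+O(1),\qquad \alpha_V=6\sqrt2\,|a_3|\approx1.23,\quad \alpha_C=6\sqrt2\,|b_3|\approx3.51 .$$

Unless the numerator vanishes, $A$ leaves the interval $[1,7]$ of the two-site model and diverges. Barrier fluctuations drive it negative. A negative $C$, meaning that deep sites tend to have low adjacent saddles, drives it positive. The two-site model has no disorder at long wavelengths, and it is the modes $|k|\sim\sqrt\omega$ that produce (14).

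As a check on the algebra, insert into (13) the covariances $V_x=(-1)^xV_0$ and $C_x=0$ of an alternating barrier pattern. Only $k=\pi$ contributes to (11), and one finds

$$\sigma_3(\omega)-\sigma_3(\infty)=-\frac{4V_0\,(16+37\omega^2)}{3(16+\omega^2)(16+9\omega^2)}.$$

This agrees with the formula of [1] for equal site energies, at second order in the barrier difference.

**Random barriers.** For $p=1$ and independent $r_x$, Eq. (13) reads

$$\hat\sigma_3=\frac1{12}+\frac V4\left[\frac{3(q_1-2q_2+q_3)}s+\frac{3s}{2q_1}-\frac{7s}{2q_3}\right]+O(\delta^3).$$

For every $V>0$, $\sigma_3$ tends to $-\infty$ as $\omega\to0$. It therefore has no global minimum. On any finite ring, in contrast, summing the first of Eqs. (2) shows that the dc current is proportional to $\sinh\varepsilon$. This gives $A(0)=1$, as noted in [1,2].

The limits of large size and low frequency thus do not commute. For bounded energies, our $\hat\sigma_m$ is indeed the almost sure limit of its value on rings of $N\to\infty$ sites. To see this, note that the spectrum of $H$ then lies in a bounded interval independent of $N$. Each resolvent $(ls+H)^{-1}$ can be approximated by a polynomial in $H$, uniformly in $N$. The conductivity becomes a spatial average of a local function, and the ergodic theorem applies.

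**Gaussian site energies.** Let the $E_x$ be independent Gaussians of variance $v$, with $r_x\propto e^{(E_x+E_{x+1})/2}$. This is the rate rule used in [8]. With $y=e^{v/4}$, the nonzero covariances are

$$V_0=y^2-1,\qquad V_{\pm1}=y-1,\qquad C_0=C_1=y^{-2}-1 .$$

By (1), $\sigma_3\to+\infty$ precisely when

$$\frac{y^2(y+3)}{y+1}<\frac{2b_3}{a_3}.$$

The left side increases with $y$, and equality holds at $v\approx2.42$. For larger $v$, $\sigma_3\to-\infty$. The low-frequency third harmonic thus changes sign once on cooling. This happens at strong disorder, where a weak-disorder theory would not apply but Theorem 2 does.

For small $v$ the minimum found in [1] survives. Equation (13) has the form $\sigma_3=\frac1{12}+v\,\psi(\omega)+O(v^{3/2})$, uniformly for $\omega\ge1$. Expanding (11) at large $s$ gives

$$\psi(\omega)=\psi(\infty)-\frac{16}{27\omega^2}+O(\omega^{-4}).$$

So for sufficiently small $v$, $\sigma_3$ lies below its high-frequency values at some finite frequency. It is continuous by the resolvent identity and diverges to $+\infty$ at low frequency. Hence it attains a global minimum at finite $\omega$.

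**Crossover to the dc current.** Let $F=F_0\,\chi(\omega t)\cos\omega t$, where $\chi$ rises smoothly from 0 to 1 during the first period. Take $\omega\to0$ at fixed $\gamma=F_0^2/\omega$, and then let the number of elapsed periods grow.

In scaled variables $X$ stays bounded, and the integrands in (16) are $O(\min(\tau^{-1/2},\tau^{-3/2}))$. By dominated convergence, $(j-F)/F_0^2$ approaches the periodic function obtained by inserting a pure cosine into (16). Its in-phase third harmonic has the form

$$V\,\Psi_V(\gamma)+C\,\Psi_C(\gamma),$$

where the functions $\Psi_V$ and $\Psi_C$ do not depend on the landscape.

For small $\gamma$ we may expand in $X^2/\tau\le2\gamma$. The cubic terms give

$$\Psi_V\simeq\frac{a_3\sqrt\gamma}{8\sqrt2},\qquad \Psi_C\simeq\frac{b_3\sqrt\gamma}{8\sqrt2}.$$

This time-domain calculation confirms (1).

For large $\gamma$, rescale to $F_0=1$ and $\omega=1/\gamma$. The integrand of the $V$ term is bounded by $K\min(\omega\tau,1)\tau^{-3/2}$, so $\Psi_V=O(\gamma^{-1/2})$.

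The integrand of the $C$ term equals $\partial_\tau G|_X-dG/d\tau$. Since $|G|\le\tau^{-1/2}$ and $|\partial_\tau G|_X|\le K\tau^{-3/2}$, the range $\tau>\tau_0$ contributes $O(\tau_0^{-1/2})$, uniformly in $\gamma$. For $\tau\le\tau_0$ we have $X\to F(t)\tau$. The $C$ term therefore tends to $-\frac12CF|F|$, and

$$\Psi_C(\infty)=-\frac4{15\pi}.$$

This is the non-analytic dc behavior known from [3,6]. The divergences (14) are thus cut off at $\omega\sim F_0^2$. The parameter $V$ disappears from the leading dc correction, which explains why the static solutions [2,5] give no sign of the divergence for random barriers.

## V. Conclusion

We have extended the solution of [1] from two sites to the infinite random chain. The third harmonic is given at all frequencies by (13). The low-frequency behavior of every odd harmonic is given by (14), and the response to slow fields of any shape by (16). The last two results hold at any strength of disorder, and further corrections follow from (8).

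The dc plateau of the two-site model does not survive generic randomness. Its minimum survives for weak Gaussian site disorder. For random barriers it is replaced by a divergence to $-\infty$.

The results have definite limits. At strong disorder, (13) is accurate only at low frequency, and the constants in our estimates grow with the disorder. Equation (16) is proved for any fixed number of periods, not uniformly as $t\to\infty$. Heavy-tailed rates and interactions are excluded. Finally, the power counting in (7) is specific to one dimension, so no divergence is implied for bulk three-dimensional conductors.
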